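\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\N{\mathscr{S}}
\def\V{\mathcal{V}}
\def\W{\mathcal{W}}
\def\X{\mathcal{X}}
\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\fL{\mathfrak{L}}
\def\sa{\mathsf{a}}
\def\sbb{\mathsf{b}}
\def\scc{\mathsf{c}}
\def\vac{{\boldsymbol{1}}}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\la{\lambda}
\def\La{\Lambda}
\def\d{\partial}
\def\cyc{\mathrm{cyc}}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Res{Res}
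\DeclareMathOperator\Kil{Kil}
\DeclareMathOperator\ad{ad}
\DeclareMathOperator\gr{gr}
\DeclareMathOperator\Span{span}
\DeclareMathOperator\Fil{F}

\begin{document}

\title[Non-commuting Braidings and Non-local Lie Conformal Algebras]
{Logarithmic Vertex Algebras with Non-commuting Braiding and
Quantization of Non-local Lie Conformal Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bakalov and Villarreal proved that the associated graded of a filtered
logarithmic vertex algebra is a non-local Poisson vertex algebra. We extend
this theorem to braiding maps that satisfy only the infinitesimal braid
relation, and show that this relation is forced by the Jacobi identity.
For linear brackets we prove the converse: a non-local Lie conformal algebra
that is free of finite rank, or a one-dimensional central extension of one,
can be quantized if and only if it is weakly non-local. Non-commuting
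braidings are indispensable for this. An example shows that the converse
fails for quadratic brackets.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

An almost commutative filtered algebra has a Poisson algebra as its associated
graded, and by the Poincar\'e--Birkhoff--Witt Theorem every linear Poisson
bracket arises in this way. Both facts have analogues for vertex algebras.
The associated graded of a filtered vertex algebra is a Poisson vertex algebra
(PVA) \cite{FB,Li}. The symmetric algebra of a Lie conformal algebra (LCA) is
the associated graded of its enveloping vertex algebra (see \cite{K}).

In the \emph{non-local} PVAs and LCAs of De Sole and Kac \cite{DK}, the
$\la$-bracket is a Laurent series in $\la^{-1}$. A quantum counterpart is
provided by the \emph{logarithmic vertex algebras} (logVAs) of Bakalov and
Villarreal \cite{BV1}. A logVA $V$ has products $\mu_{(n)}$ ($n\in\ZZ$) and a
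symmetric \emph{braiding map} $\N\in\End(V)\otimes\End(V)$, which is required
to satisfy
\begin{equation}\label{abel}
[\N_{12},\N_{13}]=[\N_{12},\N_{23}]=[\N_{13},\N_{23}]=0 \,.
\end{equation}
The main theorem of \cite{BV2} states that, for a filtered logVA $V$, the
product $\mu_{(-1)}$ and the bracket
\begin{equation}\label{br}
\{a_\la b\}=\sum_{n\ge0}\frac{\la^n}{n!}\,\mu_{(n)}(a\otimes b)
+\mu_{(-1)}\Bigl(\N\Bigl(\frac1{\la+\d}\,a\otimes b\Bigr)\Bigr)
\end{equation}
make $\gr V$ a non-local PVA. In \cite[Theorem 1.5]{BV3}, filtrations are
replaced by infinitesimal deformations, still under the assumption
\eqref{abel}. The non-local analogue of the PBW Theorem, that is, the
construction of a logVA from a non-local LCA, is posed as an open question
in \cite[Section 1]{BV2}.

In this paper, $\N$ is any symmetric endomorphism of $V\otimes V$, and
\eqref{abel} is replaced by the \emph{infinitesimal braid relation}
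\begin{equation}\label{braid}
[\N_{12},\N_{13}+\N_{23}]=0 \,.
\end{equation}
The factor $(z_1-z_2)^{\N_{12}}$ in the locality axiom then becomes a solution
of the Knizhnik--Zamolodchikov (KZ) equation. We call the resulting objects
\emph{KZ-logVAs} (Definition \ref{dkz}); every logVA is one of them.

\begin{theorem}\label{thm1}
The associated graded of a filtered KZ-logVA is a non-local PVA, with the
product induced by $\mu_{(-1)}$ and the bracket induced by \eqref{br}.
More generally, the classical limit of an almost commutative KZ-logVA over
$\CC[\hbar]/(\hbar^3)$ is a non-local PVA.
\end{theorem}

The brackets obtained in this way are \emph{weakly non-local}, in the
terminology of \cite{MN}: each $\{a_\la b\}$ is a polynomial in $\la$ plus a
finite sum $\sum\bigl((\la+\d)^{-1}f_i\bigr)g_i$. The next theorem shows that
\eqref{braid} cannot be weakened.

\begin{theorem}\label{thm2}
Let\/ $\V$ be a weakly non-local PVA which is an algebra of differential
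polynomials in even variables. Then $s(a\otimes b):=\sum f_i\otimes g_i$ is a
well-defined symmetric operator, and it satisfies \eqref{braid}. It acts in
each argument as a derivation of the product and of the polynomial part of the
bracket, and commutes with $\d\otimes I$.
\end{theorem}

We call $s$ the \emph{tail} of $\V$. Now let $E$ be a finite-dimensional even
vector space, and put
\begin{equation}\label{lin}
\V=S(\CC[\d]\otimes E)\ \supset\ R=\CC1\oplus(\CC[\d]\otimes E) \,.
\end{equation}
A non-local PVA structure on $\V$ is \emph{linear} if
$\{R_\la R\}\subset R(\!(\la^{-1})\!)$, so that $R$ is a non-local LCA.
A \emph{quantization} of $\V$ is a flat almost commutative KZ-logVA over
$\CC[[\hbar]]$ with classical limit $\V$ (see Section \ref{sec3.1}).
The following converse of Theorem \ref{thm1} is our main result.

\begin{theorem}\label{thm3}
A linear non-local PVA\/ $\V$ has a quantization if and only if it is weakly
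non-local. If\/ $\CC[\d]\otimes E$ is closed under the bracket, this is also
equivalent to $\V\cong\gr V$ for a filtered KZ-logVA\/ $V$, where $\V$ is
graded by polynomial degree.
\end{theorem}

This answers the existence part of the question from \cite{BV2} for such $R$;
we do not claim a universal property. The theorem would be false for logVAs:
the potential affine PVA of a simple Lie algebra, introduced in \cite{BV2},
has no quantization satisfying \eqref{abel} (Section \ref{sec5.1}).
One may hope that every weakly non-local PVA of differential polynomials can be
quantized. This fails already in the next degree.

\begin{theorem}\label{thm4}
There is a weakly non-local PVA of differential polynomials in seven variables,
with brackets of degree at most two on the generators, which has no
quantization modulo $\hbar^4$. In particular, it is not the associated graded
of a filtered KZ-logVA.
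\end{theorem}

Let us describe the relation to other work. If $\d^{-1}$ is interpreted as
convolution with $\frac12\operatorname{sgn}$, then by a result of Maltsev the
flows in the tail of a weakly non-local bracket commute and preserve the
bracket (see \cite[Section 1]{MN}). Theorem \ref{thm2} is the counterpart of
this for the Jacobi identity of \cite{DK}. Examples with non-commuting tails
are known from the non-linear Schr\"odinger equations on symmetric spaces
\cite{FK} and from non-abelian parafermions \cite{BCH}. The reduction in
Section \ref{sec4.1} is a non-abelian form of the vacuum space construction
\cite{LW,DL}. It rests on the Sugawara argument of \cite{KZ} (cf.\ \cite{HL}),
and its classical limit is the Dirac reduction of \cite{DKV}. Section
\ref{sec4.3} uses the standard descent technique of local BRST cohomology
\cite{BBH}. Local PVAs that have no quantization as ordinary vertex algebras
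were found recently in \cite{FCF}, where the obstruction is a two-loop anomaly.
The obstruction in Theorem \ref{thm4} is different: it comes from
\eqref{braid} and the gauge anomaly of the $\be\ga$-system.

In Section \ref{sec2}, we define KZ-logVAs and derive their Borcherds identity.
Theorems \ref{thm1} and \ref{thm2} are proved in Section \ref{sec3}, and
Theorem \ref{thm3} in Section \ref{sec4}. Section \ref{sec5} contains examples,
including the proof of Theorem \ref{thm4}.

We write $\ZZ_+=\{0,1,\dots\}$, $x^{(k)}=x^k/k!$ and $z_{12}=z_1-z_2$.
The identity operator is $I$, and $P$ is the transposition of two tensor
factors, with the usual sign. Subscripts, as in $\N_{13}$, $P_{12}$, $\d_1$,
indicate the factors on which an operator acts. We work with superspaces up to
Section \ref{sec3.3}. After that, all algebras are purely even, except for the
auxiliary algebra $\Omega$ in Section \ref{sec4.3}.

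\section{Preliminaries}\label{sec2}

We first recall non-local PVAs from \cite{DK}. Then we introduce KZ-logVAs and
study their three-point functions.

\subsection{Non-local Poisson vertex algebras}\label{sec2.1}

Let $\V$ be a commutative associative unital differential superalgebra, with
product $m$ and triple product $m_3$. Negative powers of $\la+\d$ are expanded
in non-negative powers of $\d$. The space
\[
\V_{\la,\mu}=\V[[\la^{-1},\mu^{-1},(\la+\mu)^{-1}]][\la,\mu]
\]
is embedded in $\V(\!(\la^{-1})\!)(\!(\mu^{-1})\!)$ by expanding
$(\la+\mu)^{-1}$ in non-negative powers of $\la$.

A \emph{non-local PVA} structure on $\V$ is an even map
$B_\la\colon\V\otimes\V\to\V(\!(\la^{-1})\!)$, $a\otimes b\mapsto\{a_\la b\}$,
such that
\begin{align*}
\text{(sesqui-linearity)}\quad
& B_\la\d_1=-\la B_\la \,,\qquad B_\la\d_2=(\la+\d)B_\la \,,\\
\text{(skew-symmetry)}\quad & B_\la=-B_{-\la-\d}P \,,\\
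\text{(Leibniz rule)}\quad
& B_\la(I\otimes m)=m(B_\la\otimes I)+m(I\otimes B_\la)P_{12} \,,
\end{align*}
the bracket is \emph{admissible} (i.e., $B_\la(I\otimes B_\mu)$ takes values in
$\V_{\la,\mu}$), and the Jacobi identity holds in $\V_{\la,\mu}$.

We use the Jacobi identity in cyclic form. Let $\sigma=P_{23}P_{12}$, which
sends $a\otimes b\otimes c$ to $\pm\, b\otimes c\otimes a$. For a map
$H(\la_1,\la_2)$ defined on $\V^{\otimes3}$, put
\[
\sum_{\cyc}H(\la_1,\la_2)
=H(\la_1,\la_2)+H(\la_2,\la_3)\sigma+H(\la_3,\la_1)\sigma^2 ,
\qquad \la_3=-\la_1-\la_2-\d \,,
\]
where $\d$ acts on the value of the map. By skew-symmetry and sesqui-linearity,
the Jacobi identity is equivalent to
\begin{equation}\label{jac}
\mathrm{Jac}:=\sum_{\cyc}B_{\la_1}(I\otimes B_{\la_2})=0 \,.
\end{equation}

\subsection{The KZ series}\label{sec2.2}

For non-commuting variables $\sa,\sbb$, let
$F(\sa,\sbb;x)=\sum_{j\ge0}F_jx^j$, with
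$F_j\in\CC\langle\!\langle\sa,\sbb\rangle\!\rangle$, be defined by
\begin{equation}\label{kz}
x\d_xF=[F,\sbb]-\frac{x}{1-x}\,F\sa \,,\qquad F_0=1 \,.
\end{equation}
It exists and is unique, because \eqref{kz} is the recursion
$(j+\ad\sbb)F_j=-(F_0+\dots+F_{j-1})\sa$. If $\sa$ and $\sbb$ commute, then
$F=(1-x)^{\sa}$. In general,
\begin{equation}\label{F1}
F=1+\sa\log(1-x)+(\text{words of length at least }2) \,.
\end{equation}

\begin{lemma}\label{pfaff}
If\/ $\sa+\sbb+\scc$ commutes with $\sa,\sbb,\scc$, then
\[
F(\sa,\sbb;x)=(1-x)^{\sa+\scc}\,F\Bigl(\scc,\sbb;\frac{x}{x-1}\Bigr).
\]
\end{lemma}
\begin{proof}
Denote the right-hand side by $G$. We have $[\sa+\scc,\sbb]=0$ and
$(\sa+\scc)G=G(\sa+\scc)+[G,\sbb]$. For $y=x/(x-1)$, we have
$(1-x)x\d_x=y\d_y$ and $y/(1-y)=-x$. Hence
\[
(1-x)x\d_xG=-x(\sa+\scc)G+[G,\sbb]+xG\scc=(1-x)[G,\sbb]-xG\sa \,,
\]
which is \eqref{kz}.
\end{proof}

\subsection{KZ-logarithmic vertex algebras}\label{sec2.3}

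In the next definition, tensor products and linear maps are over a commutative
$\CC$-algebra $\Bbbk$.

\begin{definition}\label{dkz}
A \emph{KZ-logVA} is a $\Bbbk$-supermodule $V$ with an even vector $\vac$ and
even linear maps $T\in\End(V)$, $\N\in\End(V\otimes V)$ and
\[
X(z)=\sum_{n\in\ZZ}\mu_{(n)}z^{-n-1}\colon V\otimes V\to V(\!(z)\!) \,,
\]
subject to the following axioms.

\smallskip
(\emph{braiding}) $\N$ commutes with $P$ and $T_1$, and satisfies \eqref{braid}.

\smallskip
(\emph{vacuum}) $X(z)(\vac\otimes a)=a$, \ $X(z)(a\otimes\vac)=e^{zT}a$, \
$\N(\vac\otimes a)=0$.

\smallskip
(\emph{translation}) $TX(z)=X(z)(T_1+T_2)$, \
$X(z)T_1=\d_zX(z)-z^{-1}X(z)\N$.

\smallskip
(\emph{nilpotence}) Each $v\in V^{\otimes3}$ is killed by all sufficiently long
words in $\N_{12},\N_{13},\N_{23}$.

\smallskip
(\emph{hexagon}) $\N(X(z)\otimes I)=(X(z)\otimes I)(\N_{13}+\N_{23})$.

\smallskip
(\emph{locality}) For each $v\in V^{\otimes3}$, the two series
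\begin{align}
&X(z_1)(I\otimes X(z_2))\,F(\N_{12},\N_{23};z_2/z_1)\,v \,,\label{x1}\\
&X(z_2)(I\otimes X(z_1))\,F(\N_{12},\N_{23};z_1/z_2)\,P_{12}v \label{x2}
\end{align}
become equal after multiplication by some power of $z_{12}$.
\end{definition}

\begin{remark}
A logVA $(V,\vac,T,Y,\N)$ is a KZ-logVA, with $X(z)$ obtained from $Y(z)$ by
setting $\log z=0$. Indeed, under \eqref{abel} we have $F=(1-x)^{\N_{12}}$, so
our locality follows from that of \cite{BV1} by setting $\log z_1=\log z_2=0$.
The other axioms follow from the properties listed in
\cite[Section 2.3]{BV2}. We allow the power of $z_{12}$ to depend on all three
factors of $v$, as is needed for the example in \cite[Section 4.3]{BV2}.
\end{remark}

By symmetry, the hexagon axiom also gives
\begin{equation}\label{hex2}
\N(I\otimes X(z))=(I\otimes X(z))(\N_{12}+\N_{13}) \,.
\end{equation}
The translation axiom integrates to
\begin{equation}\label{tr}
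e^{wT}X(z)e^{-wT_2}=X(z)e^{wT_1}=X(z+w)(1+w/z)^{-\N} ,
\end{equation}
expanded in non-negative powers of $w$.

\subsection{The three-point function}\label{sec2.4}

The series \eqref{x1} and \eqref{x2} lie in $V(\!(z_1)\!)(\!(z_2)\!)$ and
$V(\!(z_2)\!)(\!(z_1)\!)$, respectively. By locality, they are the expansions
of one element
\[
\X(z_1,z_2)v\in V[[z_1,z_2]][z_1^{-1},z_2^{-1},z_{12}^{-1}] \,,
\]
and $\X(z_1,z_2)=\X(z_2,z_1)P_{12}$.

\begin{proposition}\label{p3pt}
In a KZ-logVA, we have
\begin{gather}
X(z)=e^{zT}X(-z)P \,,\label{skew}\\
\X(z_1,z_2)=e^{z_1T}\X(z_2-z_1,-z_1)\sigma
=e^{z_2T}\X(-z_2,z_{12})\sigma^2 .\label{cycX}
\end{gather}
The expansion of\/ $\X(z_1,z_2)$ in $V(\!(z_2)\!)(\!(z_{12})\!)$ is
\begin{equation}\label{x3}
X(z_2)(X(z_{12})\otimes I)\,F(\N_{13},\N_{12};-z_{12}/z_2) \,.
\end{equation}
\end{proposition}
\begin{proof}
On $V\otimes V\otimes\vac$, we have $\N_{23}=0$, so $F=(1-x)^{\N_{12}}$.
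By \eqref{tr}, the series \eqref{x1} and \eqref{x2} become
$e^{z_2T}X(z_1-z_2)$ and $e^{z_1T}X(z_2-z_1)P$. Multiplying by a large power of
$z_{12}$ and setting $z_2=0$ gives \eqref{skew}.

Next, put $x=z_2/z_1$ and expand in $V(\!(z_1)\!)(\!(z_2)\!)$. Using in turn
\eqref{skew}, \eqref{tr}, \eqref{hex2} and Lemma \ref{pfaff}, we find
\begin{align*}
e^{z_2T}&\X(z_{12},-z_2)P_{23}\\
&=e^{z_2T}X(z_{12})\bigl(I\otimes e^{-z_2T}X(z_2)\bigr)
 F\bigl(\N_{13},\N_{23};\tfrac{x}{x-1}\bigr)\\
&=X(z_1)(I\otimes X(z_2))(1-x)^{\N_{12}+\N_{13}}
 F\bigl(\N_{13},\N_{23};\tfrac{x}{x-1}\bigr)=\X(z_1,z_2) \,.
\end{align*}
Together with the symmetry under $P_{12}$, this gives \eqref{cycX}.
Finally, \eqref{x3} is obtained by expanding the last expression in
\eqref{cycX} according to \eqref{x1} and applying \eqref{skew}.
\end{proof}

Let $\Res_{v,w}$ denote the coefficient of $v^{-1}w^{-1}$ in the expansion in
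$V(\!(v)\!)(\!(w)\!)$. The residue theorem gives the \emph{Borcherds identity}
\begin{equation}\label{bor}
\Res_{z_1,z_2}f\X-\Res_{z_2,z_1}f\X=\Res_{z_2,z_{12}}f\X
\end{equation}
for $f\in\CC[[z_1,z_2]][z_1^{-1},z_2^{-1},z_{12}^{-1}]$. Its three terms are
computed from \eqref{x1}, \eqref{x2} and \eqref{x3}.

\begin{corollary}\label{cR}
The map
$\mathcal R(\la_1,\la_2)=\Res_{z_1,z_2}e^{\la_1z_1+\la_2z_2}\X(z_1,z_2)$
satisfies $\sum_{\cyc}\mathcal R(\la_1,\la_2)=0$, where $\la_3=-\la_1-\la_2-T$.
\end{corollary}
\begin{proof}
Take $f=e^{\la_1z_1+\la_2z_2}$ in \eqref{bor} and use \eqref{cycX}. Since
\[
fe^{z_1T}=e^{\la_2(z_2-z_1)+\la_3(-z_1)},\qquad
fe^{z_2T}=e^{\la_3(-z_2)+\la_1z_{12}},
\]
and $\Res_{z_2,z_1}=\Res_{z_2-z_1,z_1}$, the second and third residues are
$-\mathcal R(\la_2,\la_3)\sigma$ and $-\mathcal R(\la_3,\la_1)\sigma^2$.
\end{proof}

\section{Non-local Poisson Vertex Algebras as Classical Limits}\label{sec3}

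In this section, we state Theorem \ref{thm1} precisely and compute the
Jacobiator of an arbitrary weakly non-local bracket. Theorems \ref{thm1} and
\ref{thm2} both follow from this computation.

\subsection{Filtrations and quantizations}\label{sec3.1}

A KZ-logVA $V$ over $\CC[\hbar]/(\hbar^r)$, $r\ge3$, is \emph{almost
commutative} if it is a free module, and $\N$ and all $\mu_{(n)}$ with $n\ge0$
vanish modulo $\hbar$. Nilpotence is then automatic. On the \emph{classical
limit} $\V=V/\hbar V$, let $\d$, $m$, $s$, $\ell_\la$ be the maps induced by
\[
T,\qquad \mu_{(-1)},\qquad \hbar^{-1}\N,\qquad \hbar^{-1}\Res_ze^{\la z}X(z),
\]
respectively, and put
\begin{equation}\label{B}
B_\la=\ell_\la+m\,(\la+\d_1)^{-1}s \,.
\end{equation}
We call $V$ a \emph{quantization of\/ $\V$ modulo $\hbar^r$}.
A \emph{quantization} is a topologically free $\CC[[\hbar]]$-module $V$ with
compatible structures of this kind on all $V/\hbar^rV$.

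As in \cite{BV2}, a \emph{filtration} of a KZ-logVA $V$ over $\CC$ is an
exhaustive chain of $T$-invariant subspaces
$0=\Fil^{-1}V\subset\Fil^0V\subset\cdots$ with $\vac\in\Fil^0V$, such that all
$\mu_{(n)}$ preserve the filtration degree, while $\N$ and the $\mu_{(n)}$ with
$n\ge0$ lower it. The Rees module $\bigoplus_n\hbar^n\Fil^nV$ is then a
KZ-logVA over $\CC[\hbar]$. Its quotients by $\hbar^r$ are almost commutative
with classical limit $\gr V$, and \eqref{B} is the bracket induced by
\eqref{br}. Hence Theorem \ref{thm1} is contained in the following statement.

\begin{theorem}\label{thmcl}
If\/ $V$ is an almost commutative KZ-logVA over $\CC[\hbar]/(\hbar^3)$, then
$(\V,m,\d,B_\la)$ is a weakly non-local PVA.
\end{theorem}

We work modulo $\hbar^3$ because the Jacobi identity appears in order $\hbar^2$.

\subsection{The Jacobiator}\label{sec3.2}

Put $\La_i=\la_i+\d_i$, and note that $m_3(\La_1+\La_2+\La_3)=0$.

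\begin{lemma}\label{ljac}
Let\/ $\V$ be a commutative associative differential superalgebra, $s$ an even
operator on $\V\otimes\V$ commuting with $P$ and $\d_1$, and
$\ell_\la\colon\V\otimes\V\to\V[\la]$ an even map. Suppose that \eqref{B}
satisfies sesqui-linearity, skew-symmetry and the Leibniz rule. Then it is
admissible, and
\begin{equation}\label{jacf}
\mathrm{Jac}=\sum_{\cyc}\bigl(\mathcal P+m\La_1^{-1}\mathcal D\bigr)
+m_3\Bigl(\frac{[s_{12}+s_{13},s_{23}]}{\La_1\La_2}
+\frac{[s_{12},s_{13}+s_{23}]}{\La_2\La_3}\Bigr),
\end{equation}
where the polynomials $\mathcal P$ and $\mathcal D$ are
\begin{align*}
\mathcal P&=\ell_{\la_1}(I\otimes\ell_{\la_2})
-m\Bigl(I\otimes\frac{\ell_{\la_2+\La_1}-\ell_{\la_2}}{\La_1}\Bigr)s_{12} \,,\\
\mathcal D&=s(I\otimes\ell_{\la_2})-(I\otimes\ell_{\la_2})(s_{12}+s_{13}) \,.
\end{align*}
\end{lemma}
\begin{proof}
Insert \eqref{B} for the inner bracket and apply the Leibniz rule.
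By sesqui-linearity, $\La_2^{-1}$ acting on the second argument of $B_{\la_1}$
turns into $(\la_1+\la_2+\d)^{-1}$ acting on its value. In a product with the
third argument, this is $-\La_3^{-1}$. Inserting \eqref{B} again, we get
\begin{align*}
B_{\la_1}(I\otimes B_{\la_2})
&=\ell_{\la_1}(I\otimes\ell_{\la_2})+m\La_1^{-1}s(I\otimes\ell_{\la_2})
-m(\ell_{\la_1}\otimes I)\La_3^{-1}s_{23}\\
&\quad+m(I\otimes\ell_{\la_1})P_{12}\La_2^{-1}s_{23}
+m_3\Bigl(\frac{s_{13}}{\La_1\La_2}-\frac{s_{12}}{\La_1\La_3}\Bigr)s_{23} \,.
\end{align*}
This proves admissibility. In the cyclic sum, the terms whose only denominator
is $\La_1$ are the second term, the first cyclic shift of the third, and the
second cyclic shift of the fourth. They equal, respectively,
\begin{gather*}
m\La_1^{-1}\mathcal D+m(I\otimes\ell_{\la_2})\La_1^{-1}(s_{12}+s_{13}) \,,
\qquad -m(I\otimes\ell_{\la_2})\La_1^{-1}s_{13} \,,\\
m(I\otimes\ell_{\la_3}P)\La_1^{-1}s_{12}
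=-m(I\otimes\ell_{\la_2+\La_1})\La_1^{-1}s_{12} \,.
\end{gather*}
In the last equality, we used the skew-symmetry of $\ell_\la$, which is the
polynomial part of that of $B_\la$. Adding $\ell_{\la_1}(I\otimes\ell_{\la_2})$
to these three terms gives $\mathcal P+m\La_1^{-1}\mathcal D$.
The terms with two denominators add up to
\[
m_3\Bigl(\frac{[s_{13},s_{23}]}{\La_1\La_2}
+\frac{[s_{12},s_{13}]}{\La_2\La_3}
+\frac{[s_{23},s_{12}]}{\La_3\La_1}\Bigr).
\]
We obtain \eqref{jacf} by eliminating the last denominator with
\begin{equation}\label{pf}
m_3\Bigl(\frac1{\La_1\La_2}+\frac1{\La_2\La_3}+\frac1{\La_3\La_1}\Bigr)=0 \,.
\qedhere
\end{equation}
\end{proof}

\begin{remark}
In \cite[Section 3.4]{BV2}, the three terms with two denominators are treated
separately, and each vanishes by \eqref{abel}. The linear dependence \eqref{pf}
is what makes \eqref{braid} sufficient.
\end{remark}

\subsection{Proof of Theorem \ref{thmcl}}\label{sec3.3}

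Modulo $\hbar$, the series $X(z)$ has no poles and $\N=0$, so
$X(z)\equiv me^{z\d_1}$ by the translation axiom. Locality gives
$m(I\otimes m)=m(I\otimes m)P_{12}$. Hence the unital product $m$ is
commutative and associative, and $\d$ is a derivation of it.
The operator $s$ commutes with $P$ and $\d_1$. From \eqref{braid} and
\eqref{hex2}, in orders $\hbar$ and $\hbar^2$, we see that $s$ satisfies
\eqref{braid} and
\begin{equation}\label{sder}
s(I\otimes m)=(I\otimes m)(s_{12}+s_{13}) \,,\qquad \mathcal D=0 \,.
\end{equation}

The translation axiom gives $\ell_\la\d_1=-\la\ell_\la-ms$, and hence
$B_\la\d_1=-\la B_\la$. The map $\ell_\la$ is skew-symmetric by \eqref{skew}.
So is the second term of \eqref{B}, because $\d m=m(\d_1+\d_2)$. The other half
of sesqui-linearity follows.

Now take $f=e^{\la z_1}z_2^{-1}$ in \eqref{bor}. In each of the three
expansions, $F-1$ is divisible by $\hbar$ and by the inner variable. It
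therefore contributes only together with the polar part of the inner $X$, that
is, in order $\hbar^2$. In order $\hbar$, we thus obtain
\[
\ell_\la(I\otimes m)-m(I\otimes\ell_\la)P_{12}=m(\ell_\la\otimes I) \,.
\]
The second term of \eqref{B} satisfies the Leibniz rule by \eqref{sder}.

Lemma \ref{ljac} now applies and gives $\mathrm{Jac}=\sum_{\cyc}\mathcal P$.
We compare this with $\mathcal R(\la_1,\la_2)$, computed from \eqref{x1}.
Only the polar part of $X(z_2)$ contributes, and it is divisible by $\hbar$.
By \eqref{F1}, we may therefore replace $F$ with
$1+\hbar s_{12}\log(1-z_2/z_1)$. The first summand gives
$\hbar^2\ell_{\la_1}(I\otimes\ell_{\la_2})$. In the second, we may replace
$X(z_1)$ with $me^{z_1\d_1}$, and
\[
\Res_{z_1}e^{\La_1z_1}\log(1-z_2/z_1)=-\frac{e^{\La_1z_2}-1}{\La_1} \,.
\]
Thus $\mathcal R=\hbar^2\mathcal P$, and $\mathrm{Jac}=0$ by Corollary
\ref{cR}. \qed

\subsection{Proof of Theorem \ref{thm2}}\label{sec3.4}

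The constants of the fraction field of $\V$ are $\CC$, so linearly independent
elements of $\V$ have a non-zero Wronskian. It follows that $m\La_1^{-1}$ is
injective on $\V^{\otimes2}$. Applying this argument twice shows that
$m_3\La_1^{-1}\La_2^{-1}$ is injective on $\V^{\otimes3}$. In particular, the
bracket has the form \eqref{B} for unique linear maps $\ell_\la$ and $s$.

Take the negative powers of $\la$ in sesqui-linearity, skew-symmetry and the
Leibniz rule. By injectivity, $s$ commutes with $\d_1$ and $P$, and satisfies
the first identity in \eqref{sder}. Hence \eqref{jacf} holds, and its left-hand
side is zero.

In $\V(\!(\la_1^{-1})\!)(\!(\la_2^{-1})\!)$, the expansions of $\La_2^{-1}$ and
$\La_3^{-1}$ contain only non-negative powers of $\la_1$. The part of
\eqref{jacf} with negative powers of $\la_1$ is therefore
\[
m\La_1^{-1}\mathcal D+m_3\La_1^{-1}\La_2^{-1}[s_{12}+s_{13},s_{23}]=0 \,.
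\]
The first summand has only non-negative powers of $\la_2$, and the second only
negative ones. So both vanish. By injectivity, $\mathcal D=0$ and
$[s_{12}+s_{13},s_{23}]=0$. The latter is equivalent to \eqref{braid} by
symmetry. \qed

\section{Quantization of Non-local Lie Conformal Algebras}\label{sec4}

In Section \ref{sec4.1}, we construct KZ-logVAs from ordinary vertex algebras
with affine currents. To apply this to a linear PVA, we single out a local
subalgebra in Section \ref{sec4.2}. In Section \ref{sec4.3}, we tensor it with
a $\be\ga$-system and produce the currents. The proof of Theorem \ref{thm3} is
completed in Section \ref{sec4.4}.

\subsection{Reduction by affine currents}\label{sec4.1}

Let $U=\varprojlim U/U_r$ be an inverse limit of ordinary vertex algebras over
$\CC[[\hbar]]$, where $U=U_0\supset U_1\supset\cdots$. Assume that
\[
\hbar v\in U_{r+1}\iff v\in U_r \,,\qquad\quad
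a_{(n)}b\in\hbar U \quad (n\ge0) \,.
\]
Then $U$ is torsion-free, and division by $\hbar$ is continuous. The quotient
$\bar U=U/\hbar U$ is a topological PVA, with bracket induced by
$\hbar^{-1}[a_\la b]$.

Let $\g$ be a finite-dimensional Lie algebra with Killing form $\Kil_\g$, and
let $k$ be an invariant symmetric $\CC[[\hbar]]$-valued form on $\g$,
non-degenerate modulo $\hbar$. Suppose we are given \emph{currents} $J_x\in U$,
linear in $x\in\g$, with
\begin{equation}\label{km}
[{J_x}_\la J_y]=\hbar J_{[x,y]}+\hbar\la\,k(x,y) \,.
\end{equation}
For $n\ge0$, put $x_{[n]}=\hbar^{-1}J_{x(n)}$. Then $xv:=x_{[0]}v$ is an action
of $\g$ by derivations. Let $\{x_i\}$, $\{x^i\}$ be dual bases of $\g[[\hbar]]$
for the form $k+\frac\hbar2\Kil_\g$, and let $C=\sum_ix_ix^i$. The Sugawara
operators
\[
L_0=\frac\hbar2C+\sum_i\sum_{n\ge1}J_{x_i(-n)}x^i_{[n]} \,,\qquad
L_{-1}=\sum_i\sum_{n\ge0}J_{x_i(-n-1)}x^i_{[n]}
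\]
are continuous and satisfy $[L_j,J_{x(n)}]=-nJ_{x(n+j)}$ (see
\cite[Section 5.7]{K}; the computation uses only that the forms are invariant).
We make two assumptions.
\begin{enumerate}
\item[(a)] $L_0$ preserves each $U_r$, and acts on $U/U_r$ locally finitely
with eigenvalues in $\ZZ_+$.
\end{enumerate}
Let $\pi_d\colon U\to U$ be the resulting projection onto the generalized
eigenspace with eigenvalue $d$, and let $V=\pi_0U$.
\begin{enumerate}
\item[(b)] $V\cap U_r=\hbar^rV$ for all $r$.
\end{enumerate}

\begin{theorem}\label{thmred}
Under these assumptions, $V$ is a quantization of\/ $\V=V/\hbar V$, with
translation operator $T-L_{-1}$ and
\[
X(z)(a\otimes b)=\pi_0Y(a,z)b \,,\qquad \N=\hbar\sum_ix_i\otimes x^i .
\]
The map $\pi\colon\bar U\to\V$ induced by $\pi_0$ is a surjective homomorphism
of differential algebras, and for $a,b\in\bar U$,
\begin{equation}\label{dirac}
\{\pi a\,{}_\la\,\pi b\}=\pi\{a_\la b\}
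-\sum_i\pi\{{J_{x^i}}\,{}_{\la+\d}\,b\}_\to(\la+\d)^{-1}\pi\{a_\la J_{x_i}\} \,.
\end{equation}
The arrow means that $\d$ acts on the factors to the right.
\end{theorem}
\begin{proof}
By (b), $V$ is topologically free and $\pi_0U_r\subset\hbar^rV$. The mode
$J_{x(n)}$ lowers the generalized eigenvalue of $L_0$ by $n$. Hence, for $n>0$,
we have $x_{[n]}V=0$ and $\pi_0J_{x(-n)}=0$. In particular,
$L_0=\frac\hbar2C$ on $V$, and $\pi_0L_{-1}=0$. The commutator formula gives
\begin{equation}\label{ward}
[J_{x(n)},Y(a,z)]=\hbar z^nY(xa,z) \qquad (a\in V,\ n\in\ZZ) \,.
\end{equation}
The operator $T'=T-L_{-1}$ commutes with all $J_{x(n)}$, hence with $\pi_0$,
and $\pi_0T=T'\pi_0$.

The braiding, hexagon and vacuum axioms now follow, because $\g$ acts by
derivations commuting with $\pi_0$ and $T'$, and $\N$ is $\g$-invariant.
On $V$, we have $L_{-1}=\sum_iJ_{x_i(-1)}x^i$. The normally ordered product
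formula and \eqref{ward} give, for $a,b\in V$,
\[
\pi_0Y(L_{-1}a,z)b=z^{-1}X(z)\N(a\otimes b)=-\pi_0Y(a,z)L_{-1}b \,.
\]
Both identities of the translation axiom follow from these and the
corresponding identities in $U$.

To prove locality, work modulo $\hbar^r$ and define on $V^{\otimes3}$
\[
G(t)(a\otimes b\otimes c)=\pi_0Y(a,z_1)\,t^{L_0}\,Y(b,z_2)c \,.
\]
Its coefficients in $z_1,z_2$ are polynomials in $t$ and $\log t$. Put
$x=z_2/z_1$, and let $C_{23}$ be the Casimir operator of the tensor product of
the last two factors. Insert the formula for $L_0$ in $t\d_tG$. Move
$J_{x_i(-n)}$ to the left and $x^i_{[n]}$ to the right, using \eqref{ward} and
$x^i_{[n]}t^{L_0}=t^{L_0+n}x^i_{[n]}$. The result is
\begin{equation}\label{ode}
t\d_tG=G\Bigl(\frac\hbar2C_{23}-\frac{tx}{1-tx}\,\N_{12}\Bigr).
\end{equation}
The coefficient of $t^0$ in $G$ is $X(z_1)(I\otimes X(z_2))\,t^{\hbar C_{23}/2}$.
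The operator $\frac\hbar2C_{23}-\N_{23}=\frac\hbar2(C_2+C_3)$ commutes with
$\N_{12}$ and $\N_{23}$. So, by \eqref{kz}, the series
\[
X(z_1)(I\otimes X(z_2))\,t^{\hbar C_{23}/2}F(\N_{12},\N_{23};tx)
\]
also solves \eqref{ode}, with the same coefficient of $t^0$. If the two
solutions first differ at $t^d$, $d>0$, then the difference $\delta$ of these
coefficients satisfies
$(d+\d_{\log t})\delta=\delta\cdot\frac\hbar2C_{23}$. Since $d+\d_{\log t}$ is
invertible on polynomials in $\log t$, iterating $r$ times gives $\delta=0$.
Hence the two solutions coincide. At $t=1$, this says that \eqref{x1} equals
$\pi_0Y(a,z_1)Y(b,z_2)c$. Locality of $V/\hbar^rV$ thus follows from locality
of $U/U_r$.

On $\bar U$, the operator $L_0$ is a derivation, so $\pi$ is a homomorphism.
Its kernel is the closure of the differential ideal generated by the currents.
Indeed, this closure contains the image of $L_0$, and $L_0$ is invertible on
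$\pi_d\bar U$ for $d>0$. The right-hand side of \eqref{dirac} is continuous and
sesqui-linear, and obeys the Leibniz rule in both arguments. It vanishes when
$a$ or $b$ is a current, because $\pi\{{J_x}_\la J_y\}=\la k(x,y)|_{\hbar=0}$.
So it depends only on $\pi a$ and $\pi b$, and we may take $a,b\in V$. Then
$\{{J_x}_\la b\}=xb$ and $\{a_\la J_x\}=-xa$, and \eqref{dirac} becomes
\eqref{B}.
\end{proof}

\subsection{A local subalgebra}\label{sec4.2}

For the rest of this section, $\V\supset R$ is a linear weakly non-local PVA as
in \eqref{lin}, with tail $s$. We sum over repeated Greek indices.

\begin{lemma}\label{lloc}
There is a decomposition $E=E'\oplus\Span\{u_\al\}$, with linearly independent
$u_\al$, having the following properties. Put $v_\al=\d u_\al$ and
$E^0=E'\oplus\Span\{v_\al\}$.
\begin{enumerate}
\item[(i)] $R^0=\CC1\oplus(\CC[\d]\otimes E^0)$ is a local LCA under the bracket
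of\/ $\V$, and $\d R\subset R^0$.
\item[(ii)] The classes $e_\al$ of the $v_\al$ form a basis of a subalgebra $\h$
of the Lie algebra $R^0/\d R^0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The injective map $m\La_1^{-1}$ preserves polynomial degree. Therefore
\begin{equation}\label{slin}
s(R\otimes R)\subset R\otimes1+1\otimes R \,.
\end{equation}
Identify the derivations of $\V$ commuting with $\d$ with $\Hom(E,\V)$.
By Theorem \ref{thm2}, $s$ is a symmetric element of $\Hom(E,\V)^{\otimes2}$.
Let $\mathfrak s$ be the smallest subspace with
$s\in\mathfrak s\otimes\mathfrak s$, and let
$\mathfrak a=\mathfrak s\cap\Hom(E,\CC1)$. By \eqref{slin}, the image of $s$ in
$(\mathfrak s/\mathfrak a)^{\otimes2}$ is zero, so
$s\in\mathfrak a\otimes\mathfrak s+\mathfrak s\otimes\mathfrak a$.

Let $E'\subset E$ be the common kernel of $\mathfrak a$, and let $\{u_\al\}$ be
a basis of a complement. Then $R^0$ is the common kernel of $\mathfrak a$ in
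$R$. Hence $s(R^0\otimes R^0)=0$, and the bracket on $R^0$ equals $\ell_\la$.
The identity $\mathcal D=0$ says that the elements of $\mathfrak s$ are
derivations of $\ell_\la$. So $\mathfrak a$ kills $\ell_\la(R^0\otimes R^0)$,
which proves (i).

By \eqref{slin}, $\{{u_\al}_\la u_\be\}$ is a polynomial plus
$\la^{-1}f+(\la+\d)^{-1}g$ for some $f,g\in R$. Multiplying by $-\la(\la+\d)$
and setting $\la=0$, we get $v_{\al(0)}v_\be=-\d f$. This lies in
$\d R=\d R^0\oplus\Span\{v_\ga\}$, which proves (ii).
\end{proof}

Write $[e_\al,e_\be]=f_{\al\be}^\ga e_\ga$, and let $\{e^\al\}$ be the dual
basis of $\h^*$. Let $\W=S(\CC[\d]\otimes E^0)$, so that $\V=\W[u_\al]$.

\subsection{Construction of the currents}\label{sec4.3}

Let $W$ be the enveloping vertex algebra over $\CC[\hbar]$ of $R^0$, with the
bracket multiplied by $\hbar$ and with $1$ identified with the vacuum. By the
PBW Theorem, $W$ is free over $\CC[\hbar]$ and $W/\hbar W=\W$. Tensor $W$ with
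the $\be\ga$-system generated by $w_\al,A^\al$, where
\[
[{w_\al}_\la A^\be]=\hbar\delta_\al^\be \,,\qquad
[{w_\al}_\la w_\be]=[{A^\al}_\la A^\be]=0 \,.
\]
Filter the tensor product decreasingly by the total degree in $\hbar$ and the
creation modes of the $A^\al$. Let $U$ be the completion, with filtration
$U_r$. For $n\ge0$,
\begin{equation}\label{modes}
w_{\al(n)}=\hbar\,\frac{\d}{\d A^\al_{(-n-1)}} \,,\qquad
A^\al_{(n)}=-\hbar\,\frac{\d}{\d w_{\al(-n-1)}} \,.
\end{equation}
Thus the modes of $W$ and $w_\al$ preserve the filtration, while those of
$A^\al$ raise it by one. It follows that $(U_q)_{(n)}U_r\subset U_{q+r}$ for all
$n$, and $U$ is of the type considered in Section \ref{sec4.1}.
Let $\mathcal O=\CC[\d^nA^\al]_{n\ge0}$, and let
$R^0\hat\otimes\mathcal O\subset U$ be the completion of
$R^0\otimes\mathcal O$ with respect to the degree in $A$.

For a $3$-cocycle $\psi$ of $\h$, let $\g=\h\oplus\h^*$ be the Lie algebra with
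\[
[e_\al,e_\be]=f_{\al\be}^\ga e_\ga+\psi_{\al\be\ga}e^\ga ,\qquad
[e_\al,e^\ga]=f_{\be\al}^\ga e^\be ,\qquad [e^\al,e^\be]=0 \,.
\]
The pairing of $\h$ and $\h^*$ defines an invariant form $(\cdot|\cdot)$ on $\g$.

\begin{proposition}\label{pcur}
There exist a $3$-cocycle $\psi$ and elements
$\Gamma_\al\in R^0\hat\otimes\mathcal O$, equal to $v_\al$ in degree zero in
$A$, such that
\[
J_{e^\al}=A^\al ,\qquad J_{e_\al}=K_\al+\Gamma_\al \,,\qquad\text{where}\quad
K_\al=-\d w_\al+f_{\be\al}^\ga A^\be w_\ga \,,
\]
satisfy \eqref{km} with $k=(\cdot|\cdot)-\frac\hbar2\Kil_\g$.
\end{proposition}
\begin{proof}
Wick's formula gives
\begin{align*}
[{K_\al}_\la A^\ga]&=\hbar\bigl(f_{\be\al}^\ga A^\be+\la\delta_\al^\ga\bigr),\\
[{K_\al}_\la K_\be]&=\hbar f_{\al\be}^\ga K_\ga-\hbar^2\la\Kil_\h(e_\al,e_\be) \,.
\end{align*}
The form $\Kil_\g$ has $\h^*$ in its radical and equals $2\Kil_\h$ on $\h$.
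So the term of order $\hbar^2$ is the required one. The brackets of
$R^0\hat\otimes\mathcal O$ with itself and with $K_\al$ involve no multiple
contractions, so they are exactly $\hbar$ times the classical ones. It remains
to solve the classical equation
\begin{equation}\label{cleq}
\{{K_\al}_\la\Gamma_\be\}+\{{\Gamma_\al}_\la K_\be\}
+\{{\Gamma_\al}_\la\Gamma_\be\}
=f_{\al\be}^\ga\Gamma_\ga+\psi_{\al\be\ga}A^\ga
\end{equation}
in $(R^0\hat\otimes\mathcal O)[\la]$.

\emph{Step 1: a Maurer--Cartan equation.}
Let $\Omega$ be the free commutative differential superalgebra on the $A^\al$
and on odd variables $c^\al$. Let $\Omega_k$ be its part of polynomial degree
$k$. The degree in $c$ is called the ghost number. Define odd derivations
$Q,\iota$ commuting with $\d$ by
\begin{gather*}
Qc^\ga=-\tfrac12f_{\al\be}^\ga c^\al c^\be ,\qquad
QA^\ga=\d c^\ga+f_{\al\be}^\ga A^\al c^\be ,\\
\iota c^\ga=A^\ga,\qquad \iota A^\ga=0 \,.
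\end{gather*}
Checking on generators, we find $Q^2=0$ and $Q\iota+\iota Q=\d$. On
$\bigwedge\h^*=\bigwedge[c^\al]$, the map $Q$ is the Chevalley--Eilenberg
differential. Put $\fL_k=(R^0\otimes\Omega_k)/\d(R^0\otimes\Omega_k)$, and
denote classes by $\int$. Then $\fL=\prod_{k\ge1}\fL_k$ is a differential graded
Lie algebra, with differential $Q$ and bracket
\[
\Bigl[\int a\otimes f,\int b\otimes g\Bigr]
=\sum_{n\ge0}\int(a_{(n)}b)\otimes(\d^{(n)}f)g \,.
\]
For $\omega\in\bigwedge^k\h^*$, put $\tau(\omega)=\int1\otimes\iota\omega$.
This element is central, and $Q\tau(\omega)=-\tau(Q\omega)$.

An array $M_{\al\be}(\la)\in(R^0\hat\otimes\mathcal O)[\la]$ with
$M_{\al\be}(\la)=-M_{\be\al}(-\la-\d)$ is determined by the element
$\frac12\int(M_{\al\be}(\d)_\to c^\al)c^\be$ of $\fL$. We also have
$\{{K_\al}_\d A^\ga\}_\to c^\al=QA^\ga$. Hence, for
$\Gamma=\int\Gamma_\al c^\al$ and
$\psi=\frac16\psi_{\al\be\ga}c^\al c^\be c^\ga$, equation \eqref{cleq} is
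equivalent to
\begin{equation}\label{mc}
\Phi:=Q\Gamma+\tfrac12[\Gamma,\Gamma]=\tau(\psi) \,.
\end{equation}
Every element of $\fL$ of ghost number one has the form
$\int\Gamma_\al c^\al$, by integration by parts.

\emph{Step 2: cohomology.}
Write $Q=Q_0+Q_1$, where $Q_0A^\al=\d c^\al$, $Q_0c^\al=0$, and $Q_1$ raises
the polynomial degree by one. The variables $\d^nA^\al$ and $\d^{n+1}c^\al$ form
contractible pairs for $Q_0$. So $H(\Omega_k,Q_0)=\bigwedge^k\h^*$, in ghost
number $k$, and $\d=Q_0\iota+\iota Q_0$ acts on it by zero. As a complex,
\[
\fL_k\cong(E^0\otimes\Omega_k)\oplus(\Omega_k/\d\Omega_k) \,.
\]
Since $\d$ is injective on $\Omega_k$ for $k\ge1$, the long exact sequence
computes the cohomology of the second summand. We find that the only
$Q_0$-cohomology of $\fL_k$ is
\[
H^k(\fL_k)\cong(R^0/\d R^0)\otimes{\textstyle\bigwedge^k}\h^* ,\qquad
H^{k-1}(\fL_k)\cong{\textstyle\bigwedge^k}\h^* .
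\]
The first isomorphism sets $\d^nc^\al=0$ for $n\ge1$. The second is given by
$\tau$, because $Q_0\iota\omega=\d\omega$. In particular, $H^2(\fL_k)=0$ for
$k\ge4$.

\emph{Step 3: induction.}
We construct $\Gamma=\sum_{k\ge1}\Gamma_{k}$ with $\Gamma_k\in\fL_k$, starting
with $\Gamma_1=\int v_\al\otimes c^\al$. Then $\Phi_1=0$, and $\Phi_k$ is
$Q_0\Gamma_k$ plus terms depending only on $\Gamma_1,\dots,\Gamma_{k-1}$.
The Bianchi identity $Q\Phi+[\Gamma,\Phi]=0$ shows that the lowest non-zero
component of $\Phi$ is $Q_0$-closed.

The class of $\Phi_2$ is
$\frac12(v_{\al(0)}v_\be-f_{\al\be}^\ga v_\ga)\otimes c^\al c^\be$, which is
zero by Lemma \ref{lloc}(ii). So we can choose $\Gamma_2$ with $\Phi_2=0$.
Next, we can choose $\Gamma_3$ with $\Phi_3=\tau(\psi)$ for some
$\psi\in\bigwedge^3\h^*$. The component of degree $4$ of the Bianchi identity
reads $Q_0\Phi_4=\tau(Q\psi)$. Since $\tau$ is injective into cohomology,
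$Q\psi=0$. Thus $\psi$ is a cocycle, and $\Phi-\tau(\psi)$ again satisfies the
Bianchi identity. Its lowest component is closed and lies in $\fL_k$ with
$k\ge4$, so it can be removed by changing $\Gamma_k$. This solves \eqref{mc}.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}\label{sec4.4}

Weak non-locality is necessary by \eqref{B}. For the converse, we apply Theorem
\ref{thmred} to the currents of Proposition \ref{pcur}. The dual bases are
$\{e_\al,e^\al\}$ and $\{e^\al,e_\al\}$.

We have $J_{e_\al}\equiv v_\al-\d w_\al$ modulo $U_1$. By \eqref{modes}, for
$n\ge0$,
\[
e^\al_{[n]}=-\frac{\d}{\d w_{\al(-n-1)}} \,,\qquad
e_{\al[n]}=n\,\frac{\d}{\d A^\al_{(-n)}}+\cdots,
\]
where the dots preserve the filtration and the first term of $e_{\al[0]}$ is
zero. Hence $L_0$ preserves each $U_r$. The associated graded of $U$ is the
polynomial module over $\W[w_\al]$ in the variables
\[
\hbar,\qquad A^\al_{(-n)},\qquad
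y_{\al,n}=\d^{(n-1)}(v_\al-\d w_\al)\qquad(n\ge1) \,.
\]
On it, $J_{e_\al(-n)}$ is multiplication by $y_{\al,n}$, and
$e^\al_{[n]}=n\,\d/\d y_{\al,n}$ for $n\ge1$. So $L_0$ acts as
\[
\sum_{n\ge1}n\Bigl(y_{\al,n}\frac{\d}{\d y_{\al,n}}
+A^\al_{(-n)}\frac{\d}{\d A^\al_{(-n)}}\Bigr).
\]
This proves (a). The kernel of this operator on $U_r/U_{r+1}$ is
$\hbar^r\W[w_\al]$. Therefore $V\cap U_r=\hbar^rV+V\cap U_{r+1}$, and (b)
follows by completeness.

The same description identifies the differential algebra $V/\hbar V$ with the
quotient of $U/U_1=\W[\d^nw_\al]$ by the $y_{\al,n}$. This quotient is $\V$,
with $w_\al\mapsto u_\al$. It remains to compare the two brackets on $\V$.
For $a,b\in R^0$, every summand of the correction term in \eqref{dirac}
contains the bracket of $a$ or $b$ with some $A^\al$, which is zero. So the two
brackets agree on $R^0$. Both satisfy
$\{\d a_\la\d b\}=-\la(\la+\d)\{a_\la b\}$, and $\la(\la+\d)$ is invertible on
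$\V(\!(\la^{-1})\!)$. Since $\d R\subset R^0$, they agree on $R$, and hence on
$\V$. Thus $V$ is a quantization of $\V$.

Finally, suppose that $\CC[\d]\otimes E$ is closed under the bracket. Then
\eqref{mc} can be solved within the subalgebra
$\prod_kE^0\otimes\Omega_k$ of $\fL$, with $\psi=0$. Give degree $1$ to
$\hbar$, $E^0$ and $w_\al$, and degree $0$ to $A^\al$ and $\d$. The currents are
then homogeneous, and $L_0$, $T'$, $X(z)$, $\N$ have degree $0$. Let
$V'\subset V$ be the span of the homogeneous elements. It is a graded
torsion-free $\CC[\hbar]$-module with $V'/\hbar^rV'=V/\hbar^rV$, and it is
stable under $\g$. An element of degree $d$ divisible by $\hbar^{d+1}$ is zero.
So the axioms, which hold modulo every power of $\hbar$, hold in $V'$ exactly.
Then $V'/(\hbar-1)V'$ is a filtered KZ-logVA with Rees module $V'$ and
associated graded $\V$. \qed

\section{Examples}\label{sec5}

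We give two families of quantizations with non-commuting braiding maps, and then
prove Theorem \ref{thm4}.

\subsection{The potential affine PVA}\label{sec5.1}

Let $E$ be a simple Lie algebra with a non-degenerate invariant form, and let
$k\in\CC$. The potential affine PVA of level $k$ \cite[Section 2.2]{BV2} is
defined by
\[
\{a_\la b\}=\Bigl(\frac1{\la+\d}-\frac1\la\Bigr)[a,b]-\frac k\la(a|b) \,,
\qquad a,b\in E \,.
\]
It is linear and weakly non-local, so it has a quantization by Theorem
\ref{thm3}. For $k=0$, it is the associated graded of a filtered KZ-logVA.
Its tail is
$s(a\otimes b)=[a,b]\otimes1-1\otimes[a,b]-k(a|b)\,1\otimes1$, whence
\begin{align*}
[s_{12},s_{23}](a\otimes b\otimes c)
&=[a,[b,c]]\otimes1\otimes1+1\otimes[b,[c,a]]\otimes1\\
&\quad+1\otimes1\otimes[c,[a,b]]-2k(a|[b,c])\,1\otimes1\otimes1 \,.
\end{align*}
This is not identically zero. By the uniqueness of the tail, $s$ is induced by
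$\hbar^{-1}\N$ in every quantization. So no quantization modulo $\hbar^3$
satisfies \eqref{abel}, and this PVA is not the associated graded of a filtered
logVA.

\subsection{Non-abelian parafermions}\label{sec5.2}

Let $\mathfrak q$ be a finite-dimensional Lie algebra with a non-degenerate
invariant symmetric form. Let $\g$ be a subalgebra on which the form is
non-degenerate, and $\mathfrak p=\g^\perp$. Take for $U$ the $\hbar$-adically
completed affine vertex algebra with $[a_\la b]=\hbar[a,b]+\hbar\la(a|b)$ for
$a,b\in\mathfrak q$, and put $U_r=\hbar^rU$.

The operator $L_0$ of $\g$ preserves the conformal weight spaces, which have
finite rank. Modulo $\hbar$, it is a derivation with values in the differential
ideal $\mathcal I$ generated by the currents, and it sends $\d^nJ_x$ to
$(n+1)\d^nJ_x$ modulo $\mathcal I^2$. This gives (a), and (b) is clear.
Theorem \ref{thmred} thus quantizes the quadratic bracket
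\[
\{a_\la b\}=[a,b]_{\mathfrak p}+\la(a|b)
+\sum_i\Bigl(\frac1{\la+\d}[x_i,a]\Bigr)[x^i,b] \,,\qquad a,b\in\mathfrak p \,,
\]
on $S(\CC[\d]\otimes\mathfrak p)$; cf.\ \cite{BCH,FK}. The pair
$\mathfrak{gl}_n\subset\mathfrak{sl}_{n+1}$ corresponds to the vector
non-linear Schr\"odinger equation.

\subsection{A quadratic bracket with no quantization}\label{sec5.3}

Let $\V$ be the algebra of differential polynomials in
$p,q,y,t_1,t_2,u_1,u_2$. Define derivations $\phi_1,\phi_2$ commuting with $\d$
by
\[
\phi_ip=-t_ip \,,\quad \phi_iq=t_iq \,,\quad \phi_iy=\delta_{i1}\,pq \,,\quad
\phi_it_j=\phi_iu_j=0 \,.
\]
On the generators, put
\[
\{p_\la q\}=\{{t_1}_\la y\}=1 \,,\qquad
\{{u_i}_\la a\}=\la^{-1}\phi_ia \quad(a\text{ any generator}) \,.
\]
The other brackets of generators are given by skew-symmetry or are zero. Extend
to $\V$ by sesqui-linearity and the Leibniz rule. The resulting bracket is
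weakly non-local, with tail
\[
s=\sum_{i=1}^2(\d_{u_i}\otimes\phi_i+\phi_i\otimes\d_{u_i}) \,.
\]

\begin{lemma}
This bracket makes\/ $\V$ a non-local PVA.
\end{lemma}
\begin{proof}
We have $\{{t_ipq}\,_\la\,a\}=\phi_ia$ for $a=p,q,y,t_1,t_2$, and
$\phi_j(t_ipq)=0$. Hence the elements $\d u_i+t_ipq$ are central. Together with
$p,q,y,t_1,t_2$, they generate a differential subalgebra with constant brackets
on the generators. This subalgebra is a local PVA, and it contains the $\d u_i$.
Applying $\d$ to the $j$-th argument multiplies $\mathrm{Jac}$ by $-\la_j$,
which is invertible. So $\mathrm{Jac}$ vanishes on the generators of $\V$.
For a skew-symmetric bracket on differential polynomials given by a rational
matrix pseudodifferential operator, as ours is, the Jacobi identity on
generators implies the Jacobi identity \cite[Theorem 4.8]{DK}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
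Suppose that $V$ is a quantization of $\V$ modulo $\hbar^4$. On $V/\hbar^2V$,
the operator $\tilde s=\hbar^{-1}\N$ satisfies \eqref{braid} and \eqref{hex2}.
It reduces to $s$ modulo $\hbar$, by the uniqueness of the tail. From now on we
work modulo $\hbar^2$. We write $a\cdot b=\mu_{(-1)}(a\otimes b)$, and denote
lifts of the generators by the same letters.

Let $\xi\colon V/\hbar^2V\to\CC[\hbar]/(\hbar^2)$ be a linear lift of evaluation
at the origin, with $\xi(\vac)=1$. Put
\[
Dv=(\xi\otimes I)\,\tilde s(u_2\otimes v) \,.
\]
By \eqref{hex2}, $D$ is a derivation of the product $a\cdot b$, and it reduces
to $\phi_2$ modulo $\hbar$. We compute $D(p\cdot q)$ in two ways. Let
$\mathcal I\subset\V$ be the differential ideal generated by $p$ and $q$.

The tail vanishes on tensor products of $t_2,p,q$. So on
$t_2\otimes p\otimes q$ we have $F\equiv1$ modulo $\hbar^2$, and \eqref{bor} is
the ordinary Borcherds identity. Since $t_2$ is central in $\V$ and
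$\{p_\la q\}=1$, the choices $f=z_2^{-1}z_{12}^{-1}$ and $f=z_1^{-1}z_2^{-1}$
give
\[
(t_2\cdot p)\cdot q=t_2\cdot(p\cdot q)+\hbar\,\d t_2 \,,\qquad
t_2\cdot(p\cdot q)=p\cdot(t_2\cdot q) \,.
\]
Write $Dp=-t_2\cdot p+\hbar g_1$ and $Dq=t_2\cdot q+\hbar g_2$ with
$g_1,g_2\in\V$. Then
\begin{equation}\label{anom}
D(p\cdot q)=\hbar\,(-\d t_2+g_1q+pg_2)\notin\hbar\,\mathcal I \,.
\end{equation}

On the other hand, apply $[\tilde s_{12}+\tilde s_{13},\tilde s_{23}]=0$ to
$v=u_1\otimes u_2\otimes y$. Modulo $\hbar$, we have
$\tilde s_{12}v\equiv\tilde s_{23}v\equiv0$ and
$\tilde s_{13}v\equiv\vac\otimes u_2\otimes(p\cdot q)$. Therefore
\[
\vac\otimes\tilde s\bigl(u_2\otimes(p\cdot q)\bigr)
\in\hbar\sum_{i<j}s_{ij}(\V^{\otimes3}) \,.
\]
Since $\phi_i\V\subset\mathcal I$, the right-hand side is spanned by tensors
with a factor in $\mathcal I$. Evaluation at the origin kills $\mathcal I$. So
applying $\xi\otimes\xi\otimes I$ gives $D(p\cdot q)\in\hbar\,\mathcal I$,
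contradicting \eqref{anom}.
\end{proof}

\begin{remark}
In this example, the tail satisfies \eqref{abel}. Moreover, the bracket has
degree $-1$ for the grading in which $p,y,u_1,u_2$ have degree $1$ and
$q,t_1,t_2$ have degree $0$. So neither of these additional properties
guarantees the existence of a quantization.
\end{remark}

\begin{thebibliography}{BBH}

\bibitem[BV1]{BV1}
Bakalov, B., Villarreal, J.J.:
\textit{Logarithmic vertex algebras}. arXiv:2107.10206

\bibitem[BV2]{BV2}
Bakalov, B., Villarreal, J.J.:
\textit{Logarithmic vertex algebras and non-local Poisson vertex algebras}.
arXiv:2210.15568

\bibitem[BV3]{BV3}
Bakalov, B., Villarreal, J.J.:
\textit{Braided logarithmic vertex algebras}. arXiv:2406.08458

\bibitem[BCH]{BCH}
Bardakci, K., Crescimanno, M., Hotes, S.A.:
\textit{Parafermions from non-abelian coset models}.
Nuclear Phys. B \textbf{349}, 439--462 (1991)

\bibitem[BBH]{BBH}
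Barnich, G., Brandt, F., Henneaux, M.:
\textit{Local BRST cohomology in gauge theories}.
Phys. Rep. \textbf{338}, 439--569 (2000)

\bibitem[DK]{DK}
De Sole, A., Kac, V.G.:
\textit{Non-local Poisson structures and applications to the theory of
integrable systems}. Jpn. J. Math. \textbf{8}, 233--347 (2013)

\bibitem[DKV]{DKV}
De Sole, A., Kac, V.G., Valeri, D.:
\textit{Dirac reduction for Poisson vertex algebras}.
Commun. Math. Phys. \textbf{331}, 1155--1190 (2014)

\bibitem[DL]{DL}
Dong, C., Lepowsky, J.:
\textit{Generalized vertex algebras and relative vertex operators}.
Progress in Math., 112, Birkh\"auser, Boston, 1993

\bibitem[FCF]{FCF}
\textit{Failure of chiral formality}. Preprint, arXiv:2612.36115 (2026)

\bibitem[FK]{FK}
Fordy, A.P., Kulish, P.P.:
\textit{Nonlinear Schr\"odinger equations and simple Lie algebras}.
Commun. Math. Phys. \textbf{89}, 427--443 (1983)

\bibitem[FB]{FB}
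Frenkel, E., Ben-Zvi, D.:
\textit{Vertex algebras and algebraic curves}.
2nd ed., Amer. Math. Soc., Providence, RI, 2004

\bibitem[HL]{HL}
Huang, Y.-Z., Lepowsky, J.:
\textit{Intertwining operator algebras and vertex tensor categories for affine
Lie algebras}. arXiv:q-alg/9706028

\bibitem[K]{K}
Kac, V.G.:
\textit{Vertex algebras for beginners}.
2nd ed., Amer. Math. Soc., Providence, RI, 1998

\bibitem[KZ]{KZ}
Knizhnik, V.G., Zamolodchikov, A.B.:
\textit{Current algebra and Wess--Zumino model in two dimensions}.
Nuclear Phys. B \textbf{247}, 83--103 (1984)

\bibitem[LW]{LW}
Lepowsky, J., Wilson, R.L.:
\textit{The structure of standard modules, I}.
Invent. Math. \textbf{77}, 199--290 (1984)

\bibitem[Li]{Li}
Li, H.:
\textit{Vertex algebras and vertex Poisson algebras}.
Commun. Contemp. Math. \textbf{6}, 61--110 (2004)

\bibitem[MN]{MN}
Maltsev, A.Ya., Novikov, S.P.:
\textit{On the local systems Hamiltonian in the weakly nonlocal Poisson
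brackets}. arXiv:nlin/0006030

\end{thebibliography}

\end{document}
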